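\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\frechet}{Fr\'echet\xspace}
\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\R}{\mathbb{R}}

\title{Walking the Dog without the Soviets---A Simple Algorithm\\
for Computing the \frechet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \frechet distance measures how closely two curves can follow one
another. Buchin, Buchin, Meulemans, and Mulzer showed that for two planar
polygonal curves with $n$ edges it can be found in expected time
$O(n^2\sqrt{\log n}(\log\log n)^{3/2})$ on a pointer machine and
$O(n^2(\log\log n)^2)$ on a word RAM. Their algorithm, like its faster
successors on the RAM, accelerates the decision problem with precomputed
tables and then searches for the optimum.

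We give a short proof of a stronger theorem: the distance can be computed
deterministically in $O(n^2\log\log n)$ time on a pointer machine. The
algorithm is a single pass of dynamic programming. Its tools are insertion
sort, a queue made of two stacks, and van Emde Boas trees.
\end{abstract}

\section{Introduction}

Many tasks in shape matching and trajectory analysis require a number that
says how similar two curves are. Such a number should respect the order in
which the curves visit their points. The \frechet distance does so: a
person walks along one curve and a dog along the other, neither may back
up, and we ask for the shortest leash that lets both finish.

Alt and Godau~\cite{AG} showed how to test a given leash length in $O(n^2)$
time, for polygonal curves with $n$ edges each. With parametric search,
they obtained the distance itself in $O(n^2\log n)$ time. This bound stood
until the work of Buchin, Buchin, Meulemans, and Mulzer~\cite{BBMM}. Their
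main theorem \cite[Theorem~7.2]{BBMM} gives, in the plane, expected time
$O(n^2\sqrt{\log n}(\log\log n)^{3/2})$ on a pointer machine and
$O(n^2(\log\log n)^2)$ on a word RAM. The proof has three parts. The first
is a subquadratic test based on the Four Russians method and on point
location in arrangements. The second adds another level of blocks and word
packing for the RAM. The third is a randomized search among the critical
values, which uses zones in arrangements of circles.

A different approach is the \emph{retractable leash} of Buchin, Buchin,
van Leusden, Meulemans, and Mulzer~\cite{leash}. It never tests a leash
length. For each side of each cell of the parameter space, it computes the
shortest leash with which that side can be reached. This requires a fully
dynamic upper envelope in every row and column, and the running time is
$O(n^2\log^2 n)$. The authors conjectured that their framework might lead
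to a faster exact algorithm.

\paragraph{Our contribution}
We confirm this by computing the \frechet distance in the plane in
$O(n^2\log\log n)$ worst-case time on a pointer machine
(Theorem~\ref{thm:main}). This implies both bounds of
\cite[Theorem~7.2]{BBMM} and removes the randomization; see
Table~\ref{tab:results}. We need no decision procedure, no search among
critical values, no lookup tables, and no arrangements. The only result we
use without proof is the van Emde Boas tree. We do not reprove the other
results of~\cite{BBMM}, on the decision problem, on decision trees, and on
the discrete and weak variants.

The dynamic program is that of~\cite{leash}. The use of an envelope over a
sliding window, and a form of the monotonicity on which we rely, also come
from that paper. What we add is the observation that this envelope can be
maintained and queried without comparison-based binary search, so that only
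predecessor queries in a precomputed order remain. The pieces of our data
structure are familiar. We update an envelope as in the incremental
construction of a convex hull~\cite{Preparata}, and we query it with a
moving finger as in the folklore ``convex hull trick''. Simulating a queue
by two stacks is also folklore. Wang~\cite{Wang} uses a similar split for
convex hulls in a sliding window, when the points arrive in sorted order.
Our sorting step rests on the basic property of the circular sequences of
Goodman and Pollack~\cite{GP}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
Source & Model & Time & Type\\
\hline\hline
Alt and Godau~\cite{AG} & PM & $O(n^2\log n)$ & deterministic\\
Retractable leash~\cite{leash} & PM & $O(n^2\log^2 n)$ & deterministic\\
Buchin \etal~\cite{BBMM} & PM &
  $O(n^2\sqrt{\log n}(\log\log n)^{3/2})$ & randomized\\
Buchin \etal~\cite{BBMM} & WRAM & $O(n^2(\log\log n)^2)$ & randomized\\
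Chan and Hair~\cite{ChanHair} & WRAM &
  $O(n^2(\log\log n)^{O(1)}/\log^2 n)$ & randomized\\
\hline
Theorem~\ref{thm:main} & PM & $O(n^2\log\log n)$ & deterministic
\end{tabular}
\caption{Bounds for computing the \frechet distance in the plane on the
pointer machine (PM) and on the word RAM (WRAM).}
\label{tab:results}
\end{table}

\paragraph{Recent developments}
When constant-time table lookup is available, faster algorithms are now
known in every fixed dimension. Cheng and Huang~\cite{ChengHuang} improved
the decision procedure and stated a subquadratic bound for computing the
distance. Chan and Hair~\cite{ChanHair} pointed out that the reduction to
the decision problem needs further work at this speed, and they obtained
expected time $O(n^2(\log\log n)^{O(1)}/\log^2 n)$. Both papers extend the
method of blocks, arrangements, and packed words. We do not match their
bounds on the RAM. To our knowledge, however, Theorem~\ref{thm:main} is the
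first improvement over~\cite{BBMM} on the pointer machine, and the first
deterministic $o(n^2\log n)$ bound. Bringmann~\cite{Bringmann} showed that
time $O(n^{2-\varepsilon})$ would refute the strong exponential time
hypothesis.

\section{Preliminaries and Notation}
\label{sec:prelim}

Let $P,Q\colon[0,n]\to\R^2$ be polygonal curves with vertices $p_i=P(i)$
and $q_j=Q(j)$, both affine between consecutive integers. The
\emph{height} of $(x,y)\in[0,n]^2$ is $\|P(x)-Q(y)\|$. We write $z\le z'$
if the inequality holds in both coordinates, and we call a continuous path
\emph{bimonotone} if it is nondecreasing in this order. The
\emph{\frechet distance} $d_F(P,Q)$ is the infimum, over all bimonotone
paths from $(0,0)$ to $(n,n)$, of the largest height on the path. For
$1\le i,j\le n$, the \emph{cell} in column $i$ and row $j$ is
$C(i,j)=[i-1,i]\times[j-1,j]$. On a cell, the height is the norm of an
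affine map, so it is convex.

A \emph{route} consists of cells $C_1=C(1,1),C_2,\dots,C_m$, each the right
or upper neighbor of the one before, and of points
$(0,0)=z_0\le z_1\le\dots\le z_m$. For $1\le k<m$, the point $z_k$ lies on
the common side of $C_k$ and $C_{k+1}$, and $z_m$ lies in $C_m$. The
\emph{cost} of the route is the largest height of its points. Let $R(i,j)$
be the least cost of a route with $C_m=C(i,j)$ and with $z_m$ on the right
side of this cell. Define $T(i,j)$ in the same way for the top side. We set
$T(1,0)=R(0,1)=\|p_0-q_0\|$, and $T(h,0)=R(0,h)=\infty$ for $h>1$. Finally,
for $h\le i$, let
\[
 w_j(h,i)=\min_{j-1\le y_h\le\dots\le y_i\le j}\ \max_{h\le k\le i}
 \|p_k-Q(y_k)\|,
\]
and define $w'_i(h,j)$ by exchanging the roles of $P$ and $Q$.

\begin{lemma}\label{lem:rec}
We have $d_F(P,Q)=\max\{R(n,n),\|p_n-q_n\|\}$. For $1\le i,j\le n$,
\[
 R(i,j)=\min_{1\le h\le i}\max\{T(h,j-1),\,w_j(h,i)\},\qquad
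 T(i,j)=\min_{1\le h\le j}\max\{R(i-1,h),\,w'_i(h,j)\}.
\]
\end{lemma}

\begin{proof}
Take an optimal route for $R(n,n)$, replace its last point by $(n,n)$, and
join consecutive points by segments. Each segment lies in one cell. By
convexity, we get a bimonotone path of height at most
$\max\{R(n,n),\|p_n-q_n\|\}$. Conversely, take a bimonotone path from
$(0,0)$ to $(n,n)$. List the points where it first meets each of the $2n-2$
inner grid lines, in the order in which this happens, breaking ties
arbitrarily. Together with $(0,0)$ and $(n,n)$, these points form a route
for $R(n,n)$. Thus the path has height at least $R(n,n)$, and also at least
$\|p_n-q_n\|$.

Now consider a route for $R(i,j)$, and let $C(h,j)$ be its first cell in
row $j$. The route splits into two parts. The first ends on the bottom side
of $C(h,j)$. It is a route for $T(h,j-1)$, or just $z_0$ if $j=1$. The
second consists of points $(h,y_h)\le\dots\le(i,y_i)$ on the right sides of
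$C(h,j),\dots,C(i,j)$, and its least cost is $w_j(h,i)$. The two parts can
be chosen independently, since $z\le z'$ for every $z$ on the bottom side
and every $z'$ on the right side of a cell. This proves the formula for
$R$. The one for $T$ is symmetric.
\end{proof}

We use the pointer machine of~\cite[Appendix~A]{BBMM}. Data is kept in
records of constant size, which are accessed only through pointers.
Comparisons, arithmetic, and square roots on reals take constant time. As
in~\cite{BBMM}, the word RAM is understood to handle the coordinates at
unit cost as well, so it can run any pointer machine algorithm with
constant overhead. We need one classical data structure.

\begin{theorem}[van Emde Boas trees~\cite{vEB,MNA}]\label{thm:veb}
Let $U$ be an ordered list of $n$ records. After $O(n\log\log n)$
preprocessing time, a pointer machine can maintain an initially empty set
$S\subseteq U$ under the following operations, each taking $O(\log\log n)$
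time: given a pointer to $u\in U$, insert $u$ into $S$, delete $u$ from
$S$, or find the last element of $S$ before $u$.
\end{theorem}

Textbook versions use arrays, but only to pass between an element, its
group of about $\sqrt n$ elements, and its copy within that group. Since
$U$ is fixed, pointers created during the preprocessing serve the same
purpose.

\paragraph{The idea of the algorithm}
We evaluate the recurrence of Lemma~\ref{lem:rec}. Along a row, $R(i,j)$
can fall below $R(i-1,j)$ only if entering the current cell from below is
cheaper than entering it from the left. In that case, everything to the
left can be forgotten. Between two such restarts, the leash only grows, and
the column in which we enter the row only moves to the right. The relevant
vertices of $P$ therefore form a queue, and their envelope is queried at
increasing leash lengths. Section~\ref{sec:queue} builds this queue, and
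Section~\ref{sec:row} uses it to process a row. The queue needs the
vertices of $P$ sorted in the direction of the row's edge of $Q$.
Section~\ref{sec:sort} finds these orders in linear time per row.

\section{Building a Queue of Doors}
\label{sec:queue}

\subsection{Comparing two doors}

Fix a row $j$, and write $w$ for $w_j$. Choose Cartesian coordinates in
which the edge $q_{j-1}q_j$ runs from $(0,0)$ to $(\ell,0)$, with an
arbitrary direction if $\ell=0$. Let $p_k=(\xi_k,\eta_k)$ in these
coordinates. Let $\prec$ be an order of $1,\dots,n$ by nondecreasing
$\xi_k$, with ties broken arbitrarily. For $\delta\ge|\eta_k|$, put
\[
 r_k(\delta)=\sqrt{\delta^2-\eta_k^2},\qquad
 s_k(\delta)=\xi_k-r_k(\delta),\qquad t_k(\delta)=\xi_k+r_k(\delta).
\]
At leash length $\delta$, \emph{door $k$} is the set of points of the edge
within distance $\delta$ of $p_k$. It is \emph{open} if it is nonempty, and
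then it is the interval $[\max\{0,s_k(\delta)\},\min\{\ell,t_k(\delta)\}]$.
For $k\le i$, let $c(k,i)$ be the least $\delta$ at which there are points
$u\le u'$ with $u$ in door $k$ and $u'$ in door $i$. In particular,
$c(k,k)$ is the distance from $p_k$ to the edge.

\begin{lemma}\label{lem:doors}
The doors have the following properties.
\begin{enumerate}
\item[(a)] If doors $k\le i$ are open at $\delta$, then $c(k,i)\le\delta$
if and only if $s_k(\delta)\le t_i(\delta)$. The value $c(k,i)$ can be
computed in constant time.
\item[(b)] $w(h,i)=\max\{c(k,k')\mid h\le k\le k'\le i\}$.
\item[(c)] For $k\prec k'$, we can compute in constant time a value
$\theta(k,k')\in[0,\infty]$ such that, whenever both doors are open at
$\delta$, we have $s_{k'}(\delta)\ge s_k(\delta)$ if and only if
$\delta\ge\theta(k,k')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition is $\max\{0,s_k\}\le\min\{\ell,t_i\}$, and open doors
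satisfy $s_k\le\ell$ and $0\le t_i$. To compute $c(k,i)$, test
$\delta=\max\{c(k,k),c(i,i)\}$. If the test fails, then $\xi_k>\xi_i$, and
$c(k,i)$ is the value at which $s_k=t_i$. This is the distance from $p_k$
to the point where the bisector of $p_k$ and $p_i$ crosses the axis.

(b) By definition, $w(h,i)$ is the least $\delta$ at which we can pick
$u_h\le\dots\le u_i$ with $u_k$ in door $k$. So it is at least the maximum.
If $\delta$ equals the maximum, let $u_k$ be the largest left endpoint of
the doors $h,\dots,k$. These points are nondecreasing, and none exceeds the
right endpoint of its own door.

(c) Let $\Delta=\xi_{k'}-\xi_k\ge0$. The inequality $s_{k'}\ge s_k$ says
that $r_{k'}\le r_k+\Delta$. After squaring, this becomes
\[
 \eta_k^2-\eta_{k'}^2\le\Delta^2+2\Delta\,r_k(\delta).
\]
The right side is continuous and nondecreasing in $\delta$. Let
$\theta(k,k')$ be the least $\delta\ge|\eta_k|$ that satisfies the
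inequality, or $\infty$ if there is none.
\end{proof}

\subsection{Maintaining a leader}

A \emph{leader} of a set of open doors is a door $k$ in the set with the
largest $s_k(\delta)$. By Lemma~\ref{lem:doors}(a), it suffices to compare
a new door with a leader of the earlier ones.

We maintain a value $\delta$ and a first-in first-out queue of doors, each
with a \emph{key} in $[0,\infty]$. The operations are to enqueue, to
dequeue, to change $\delta$, and to \emph{query} a nonempty queue. A query
returns the smallest key, and a set $K$ of at most two doors in the queue
that contains a leader of the queue.

\begin{lemma}\label{lem:queue}
Let $\prec$ be given. Suppose that each door is enqueued at most once, that
the doors in the queue are always open at $\delta$, and that $\delta$
decreases only when the queue is empty. Then $m$ operations take
$O(m+n\log\log n)$ time in total, and the set $K$ changes only $O(n)$ times
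from one query to the next.
\end{lemma}

\begin{proof}
We use two stacks. To enqueue, we push onto the first. To dequeue, we pop
from the second; if the second is empty, we first move all doors over to
it, one at a time. Each door is pushed at most twice. On either stack, a
pop is followed only by further pops until that stack is empty. Every stack
entry stores the smallest key at or below it, so the smallest key in the
queue is available in constant time. It remains to find a leader of each
nonempty stack. These leaders form $K$.

\smallskip\noindent\textbf{The chain.}
For a stack $S$, we keep some of its doors in a doubly linked list sorted
by $\prec$, called the \emph{chain}. If $k,k'$ are consecutive in the
chain, we call $\theta(k,k')$ a \emph{breakpoint}. There are two
invariants:
\begin{enumerate}
\item[(i)] the breakpoints are nondecreasing along the chain;
\item[(ii)] if $S$ is nonempty, then at every $\delta$ at which all doors
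of $S$ are open, the chain contains a leader of $S$.
\end{enumerate}
To push a door, we insert it into the chain. Then, as long as there are
three consecutive doors $a,k,b$ with $\theta(a,k)>\theta(k,b)$, we delete
$k$ from the chain. This restores~(i). It preserves~(ii), because for every
$\delta$ either $\delta\ge\theta(k,b)$, and then $s_b\ge s_k$, or
$\delta<\theta(a,k)$, and then $s_a>s_k$. We call these insertions and
deletions \emph{edits}, and we record them with the new stack entry. To pop
the entry, we undo its edits in reverse order, which restores the earlier
chain.

During a run of pushes that starts from the empty stack, each door is
inserted once and deleted at most once. The pops that follow undo each of
these edits at most once. Hence there are $O(n)$ edits in total, counting
the undone ones. An edit creates at most three new consecutive triples, and
only these need to be inspected. To find the position for an insertion, we
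also store the doors of the chain in a van Emde Boas tree over the order
$\prec$. By Theorem~\ref{thm:veb}, all edits take $O(n\log\log n)$ time.

\smallskip\noindent\textbf{The finger.}
Let $N$ be the number of breakpoints that are at most $\delta$, and let $M$
be the number of the others. By~(i) and Lemma~\ref{lem:doors}(c), the
values $s_k(\delta)$ are nondecreasing over the first $N+1$ doors of the
chain and decreasing from there on. By~(ii), the door in position $N+1$ is
thus a leader of $S$. We keep a \emph{finger} on some door of each nonempty
chain, and we shift it to a neighbor when that door is deleted. A query
walks the finger to position $N+1$. At each step, the breakpoints next to
the finger show which way to go.

Let $\pi$ be the number of doors before the finger, and consider the
potential $|\pi-N|+M$, which we take to be zero for an empty chain. Each
step of a walk lowers it by one. An edit raises it by $O(1)$. Increasing
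$\delta$ does not raise it, since $M$ loses what $N$ gains, and $\delta$
decreases only when the chain is empty. So all walks together have $O(n)$
steps. The set $K$ changes only through edits and steps, and the lemma
follows.
\end{proof}

\section{Processing a Single Row}
\label{sec:row}

We keep the row $j$ fixed. The values $b_i=T(i,j-1)$ arrive one at a time,
and $b_1$ is finite. After receiving $b_i$, we must report
\[
 v_i=R(i,j)=\min_{1\le g\le i}\max\{b_g,\,w(g,i)\},
\]
which is then finite too. We start with $\delta=v_0=\infty$ and an empty
queue. \emph{Round $i$} proceeds as follows.

\begin{enumerate}
\item If $b_i\le\delta$, dequeue all doors and then set
$\delta\leftarrow b_i$. Otherwise, enqueue door $i-1$ with key $b_i$.
\item Set $\delta\leftarrow\max\{\delta,c(i,i)\}$.
\item While the queue is nonempty, query it. Let $\beta$ be the smallest
key, and let $\gamma=\max_{k\in K}c(k,i)$.
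 \begin{enumerate}
 \item[(a)] If $\beta\le\delta$, dequeue one door.
 \item[(b)] Otherwise, if $\gamma>\delta$, set
 $\delta\leftarrow\min\{\beta,\gamma\}$.
 \item[(c)] Otherwise, leave the loop.
 \end{enumerate}
\item Report $\delta$.
\end{enumerate}

\begin{lemma}\label{lem:row}
Round $i$ reports $v_i$. Given the order $\prec$, all $n$ rounds together
take $O(n\log\log n)$ time.
\end{lemma}

\begin{proof}
Throughout Step~3 of round $i$, the queue consists of the doors
$h,\dots,i-1$ for some $h\le i$. Door $k$ has key $b_{k+1}$, so
$\beta=\min\{b_{h+1},\dots,b_i\}$. We show that the loop maintains
\begin{equation}\label{eq:inv}
 c(i,i)\le\delta\le v_i,\qquad
 \min\{b_h,\dots,b_i\}\le\delta,\qquad
 w(h,i-1)\le\delta\ \text{ if } h<i,
\end{equation}
and that it ends with $\delta=v_i$ and $w(h,i)\le\delta$. Assume by
induction that this is true for the previous round, if there is one.

After Step~2, we have $\delta=\max\{\min\{b_i,v_{i-1}\},c(i,i)\}$. In the
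definition of $v_i$, every term is at least $c(i,i)$. The term with $g=i$
is at least $b_i$, and the other terms are at least $v_{i-1}$, because
$w(g,i)\ge w(g,i-1)$. Hence $\delta\le v_i$. If Step~1 emptied the queue,
then $h=i$ and $b_i\le\delta$. Otherwise $\delta\ge v_{i-1}$, and the last
two conditions in~\eqref{eq:inv} carry over from the previous round.

In case~(a), we have $\min\{b_{h+1},\dots,b_i\}\le\delta$, so
\eqref{eq:inv} holds with $h+1$ in place of $h$. In case~(b), $\delta$
grows, and we only need to check that $\min\{\beta,\gamma\}\le v_i$. Let
$k$ be a door in the queue with $\gamma=c(k,i)$. For $g\le k$, we have
$w(g,i)\ge\gamma$. For $g>k$, we have $b_g\ge\beta$. So every term in the
definition of $v_i$ is at least $\min\{\beta,\gamma\}$.

If the loop ends with an empty queue, then $h=i$ and
$w(h,i)=c(i,i)\le\delta$. If it ends in case~(c), then a leader $k^*$
satisfies $c(k^*,i)\le\delta$. The doors $h,\dots,i$ are open
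by~\eqref{eq:inv}, and every door $k$ in the queue has
$s_k(\delta)\le s_{k^*}(\delta)\le t_i(\delta)$. By
Lemma~\ref{lem:doors}(a) and~(b), together with~\eqref{eq:inv}, we again
get $w(h,i)\le\delta$. Now choose $g\in\{h,\dots,i\}$ with $b_g\le\delta$.
Then $v_i\le\max\{b_g,w(g,i)\}\le\delta$, so $\delta=v_i$.

For the running time, note that the hypotheses of Lemma~\ref{lem:queue}
hold: door $i-1$ is open when it is enqueued, since then
$\delta=v_{i-1}\ge c(i-1,i-1)$, and $\delta$ decreases only in Step~1, with
an empty queue. Cases~(a) and~(c) occur at most $n$ times each. After
case~(b), we have $\delta=\beta$ or $\delta=\gamma$. So the next iteration
is in case~(a) or~(c), unless $K$ has changed. By Lemma~\ref{lem:queue},
there are $O(n)$ iterations in total, and the time bound follows.
\end{proof}

\section{Sorting the Vertices}
\label{sec:sort}

It remains to supply the order $\prec$ for each row. This is the only place
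where we use that the curves lie in the plane.

\begin{lemma}\label{lem:sort}
Given $n$ points and $n$ directions in the plane, we can sort the points by
their projections onto each of the directions in $O(n^2)$ total time.
\end{lemma}

\begin{proof}
Sort the directions by angle, and go through them in this order. Keep the
points in a doubly linked list. For each direction $u$, re-sort the list
with insertion sort and make a copy of the result. Insertion sort exchanges
two neighbors only if they are strictly out of order, and it takes time
proportional to $n$ plus the number of exchanges. Successive exchanges of
the same pair $p,p'$ therefore occur at directions where
$\langle p-p',u\rangle$ has opposite signs. As $u$ makes one full turn,
this expression switches between positive and negative at most twice. So
each pair is exchanged at most three times.
\end{proof}

\section{Computing the \frechet Distance}
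\label{sec:compute}

We now run the algorithm of Section~\ref{sec:row} in all rows and columns
side by side.

\begin{theorem}\label{thm:main}
For two polygonal curves in the plane with $n$ edges each, the \frechet
distance can be computed deterministically in $O(n^2\log\log n)$ time on a
pointer machine, and hence also on a word RAM.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sort} to $p_1,\dots,p_n$ and the edge directions of
$Q$. This gives each row its own records for the vertices, which we link
both by index and by $\prec$. Do the same for the columns, with $P$ and $Q$
exchanged. Start one instance of the algorithm from Lemma~\ref{lem:row} for
each row and one for each column.

Visit the cells row by row from the bottom, each row from left to right. At
$C(i,j)$, the values $T(i,j-1)$ and $R(i-1,j)$ are already known. Give the
first to the instance of row $j$ and the second to the instance of column
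$i$. By Lemmas~\ref{lem:rec} and~\ref{lem:row}, the two instances report
$R(i,j)$ and $T(i,j)$. No array is needed here: the column instances and
their latest outputs are kept in a list that we traverse once per row. At
the end, return $\max\{R(n,n),\|p_n-q_n\|\}$, which is $d_F(P,Q)$ by
Lemma~\ref{lem:rec}. Sorting takes $O(n^2)$ time, and each of the $2n$
instances takes $O(n\log\log n)$ time.
\end{proof}

\section{Conclusion}

The bounds of Buchin \etal~\cite{BBMM} for computing the \frechet distance
can be reached, and improved, by a direct dynamic program. In any fixed
dimension, the same program runs in $O(n^2\log n)$ time if we skip the
sorting step and replace the van Emde Boas trees by balanced search trees.
In the plane, everything except the van Emde Boas trees takes $O(n^2)$
time. Can the predecessor queries be avoided, giving a quadratic algorithm
on the pointer machine? Is there an equally simple $o(n^2\log n)$ algorithm
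in three dimensions?

\end{document}
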